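\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Ga}{{\mathbf{G}}_{\mathrm{a}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\R}{R}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{\textbf{UBIQUITY AND RIGIDITY OF PERMAWOUND GROUPS BY SEMILINEAR ALGEBRA}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Rosengarten's ubiquity and rigidity theorems for permawound unipotent groups. We describe a wound commutative $p$-torsion group by a system of equations $P(x) = L(x)$, where $L$ is linear and $P$ is $p$-linear and injective, and we show that the group is permawound exactly when $P$ can be taken bijective. Ubiquity then comes from completing a basis, and rigidity from finding an eigenvector of a $p$-linear operator.
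\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Over a perfect field, every smooth connected unipotent group is an iterated extension of copies of $\Ga$. Over an imperfect field $k$ of characteristic $p$, many such groups contain no copy of $\Ga$ at all. These are the {\em wound} groups of Tits \cite[App.\,B]{cgp}, and they account for much of the difficulty in the theory of linear algebraic groups over $k$. More generally, a unipotent $k$-group scheme, possibly nonsmooth or disconnected, is called {\em semiwound} if none of its subgroups is isomorphic to $\Ga$. As a tool for studying these groups, Rosengarten singled out the following class.

\begin{definition}[{\cite[Def.\,1.2]{ros}}]
A smooth unipotent $k$-group $U$ is {\em permawound} if $\Ga$ embeds into every finite type $k$-group scheme $E$ that fits into an exact sequence
\[
U \longrightarrow E \longrightarrow \Ga \longrightarrow 1.
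\]
\end{definition}

The first map may have a kernel, so quotients of permawound groups are permawound. There are two main theorems in \cite{ros}. The first provides a large supply of permawound groups.

\begin{theorem}[Ubiquity, {\cite[Th.\,1.4]{ros}}]
\label{ubiquityintro}
Suppose that $k$ is imperfect and $[k:k^p] < \infty$. Every smooth commutative $p$-torsion semiwound unipotent $k$-group $U$ is a subgroup of a wound commutative $p$-torsion permawound $k$-group $G$ such that $G/U$ is a vector group.
\end{theorem}

(Imperfection is left implicit in \cite{ros}. Over a perfect field wound groups are trivial, so the conclusion is trivially true for connected $U$ and fails for $U = \Z/p\Z$.)

The second theorem builds all wound permawound groups from two pieces. Choose a $p$-basis $\lambda_1, \dots, \lambda_r$ of $k$, let $I := \{0, \dots, p-1\}^r$, and write $\lambda^f := \prod_i \lambda_i^{f_i}$ for $f \in I$, so that the $\lambda^f$ form a $k^p$-basis of $k$. One piece is the Weil restriction $\R_{k^{1/p}/k}(\alpha_p)$, and the other is
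\[
\mathscr{V} := \Big\{ \sum_{f \in I} \lambda^f X_f^p = X_0 \Big\} \subset \Ga^I.
\]

\begin{theorem}[Rigidity, {\cite[Th.\,1.5]{ros}}]
\label{rigidityintro}
Suppose that $k$ is separably closed and $[k:k^p] < \infty$. In every wound permawound $k$-group $U$ there is a chain of subgroup schemes $1 = U_0 \trianglelefteq U_1 \trianglelefteq \dots \trianglelefteq U_m = U$ with each $U_i/U_{i-1}$ isomorphic to $\mathscr{V}$ or to $\R_{k^{1/p}/k}(\alpha_p)$.
\end{theorem}

The purpose of this paper is to give simpler proofs of both theorems. The only earlier proofs known to us are the original ones. For ubiquity, the difficulty lies in the quotients allowed by the definition, and it is overcome in \cite[\S4]{ros} by computing groups $\Ext^2(\Ga, U)$ with Breen's spectral sequences. Rigidity is deduced in \cite[\S\S7--9]{ros} from the existence of nonzero homomorphisms to $\mathscr{V}$. These are found indirectly, by descending to a finitely generated field and constructing a nonsplit extension that splits over the separable closure. That construction needs a splitting theorem for extensions by $\mathscr{V}$, a residue computation in Galois cohomology, and a Hochschild--Serre spectral sequence.

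We use none of this. Instead of describing a group by one $p$-polynomial of large degree, we describe it by a system of equations of degree $p$,
\[
P(x) = L(x),
\]
where $P$ is a $p$-linear and $L$ a linear map between two vector spaces. If the group is semiwound and the system has as few variables as possible, then $P$ is injective. Adding variables until $P$ is bijective gives ubiquity. When $P$ is bijective, $L$ amounts to a $p$-linear operator on the space of equations. Over a separably closed field this operator has an eigenvector with eigenvalue $1$ or $0$, which gives a quotient $\mathscr{V}$ or $\R_{k^{1/p}/k}(\alpha_p)$, respectively. The kernel is described by a smaller system of the same kind, and rigidity follows.

Several ingredients come from earlier work. From \cite{ros} we take the idea of adjoining variables (Lem.\,6.11 there), the pushout argument (Prop.\,5.5), the commutativity of extensions of $\Ga$ (Lem.\,6.8), the degree reduction that bounds $\Ext^1(\Ga, U)$ (Props.\,4.2 and 8.4), and the final induction on central subgroups (Th.\,9.6). We reprove what we need of these. Lowering the degree of equations by adding unknowns is an old device, known in algebra as Higman's trick \cite{higman}, and Proposition \ref{reduced} is an analogue for systems of a lemma of Tits \cite[Lem.\,B.1.7]{cgp}. For bijective $P$, the operator $LP^{-1}$ defines a Cartier module in the sense of Blickle and B\"ockle, and our $p$-linear operator is its dual as in \cite[\S2]{bb}. The eigenvector lemma is a weak form of a classical theorem; see \cite{hw} and \cite[Prop.\,4.1.1]{katz}.

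The Cartier operator has also been linked to these groups before. Overkamp describes $\mathscr{V}$ by means of the Cartier operator on top-degree forms, and he uses the duality theory of Kato and Suzuki to classify commutative wound permawound groups up to relative perfection \cite[Cor.\,3.4]{overkamp}. His argument takes rigidity as an input. Baudin and R\"ulling show that taking fixed points embeds Cartier modules up to nilpotence into sheaves on the flat and relatively perfect site \cite{br}. The group $\R_{k^{1/p}/k}(\alpha_p)$ becomes trivial in both settings, whereas we work with the group schemes themselves.

We set up the equations in \S\ref{eqnsection}, prove ubiquity in \S\ref{permsection}, and prove rigidity in \S\ref{rigiditysection}. The only part of \S\ref{permsection} needed for rigidity is Proposition \ref{central}. In \S\ref{conseqsection} we record two further consequences of the method.

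\subsection{Notation and Conventions}

Theorem \ref{rigidityintro} is trivial over a perfect field, so from now on $k$ is a field of characteristic $p$ with $[k:k^p] = p^r$ and $0 < r < \infty$. In particular, $k$ is infinite. We write $k_s$ for a separable closure. A $k$-group is a $k$-group scheme of finite type, subgroups and kernels are scheme-theoretic, and exactness refers to the fppf topology. We identify a finite-dimensional vector space $V$ with the vector group $R \mapsto V \otimes_k R$, and $v \in V$ always denotes a $k$-point.

We quote five textbook facts. The first three concern vector groups.
\begin{itemize}
\item[(F1)] Every smooth commutative $p$-torsion unipotent $k$-group embeds into a vector group \cite[Prop.\,B.1.13]{cgp}.
\item[(F2)] The quotient of a vector group by any subgroup is a vector group \cite[Ch.\,IV, \S3, Cor.\,6.8]{dg}. In particular, a unipotent group $U$ is semiwound if and only if every homomorphism $\Ga \to U$ is trivial.
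\item[(F3)] If $H \subset G$ are subgroups of a vector group, then every homomorphism $H \to \Ga$ extends to $G$ \cite[Ch.\,IV, \S3, Cor.\,6.7]{dg}.
\end{itemize}
The other two are due to Tits \cite[Prop.\,B.3.2, Cor.\,B.3.3]{cgp}.
\begin{itemize}
\item[(F4)] If $U$ is smooth and semiwound (that is, $U^0$ is wound), then every $k_s$-morphism $\A^1 \to U_{k_s}$ is constant. Restricting to lines gives the same for $\A^n$.
\item[(F5)] A nontrivial wound group $U$ has a nontrivial smooth connected central $p$-torsion subgroup $Z$ such that $U/Z$ is wound.
\end{itemize}

\section{Equations for subgroups of vector groups}
\label{eqnsection}

The goal of this section is to describe semiwound subgroups of vector groups by equations of degree $p$. A map $P\colon V \to W$ of vector spaces is {\em $p$-linear} if it is additive and $P(av) = a^pP(v)$ for all $a \in k$. Such a map extends to a homomorphism of vector groups by the rule $v \otimes x \mapsto P(v) \otimes x^p$. Since $k$ is infinite, identities between homomorphisms of vector groups can be checked on $k$-points.

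\begin{definition}
A {\em pencil} is a pair of maps $P, L\colon V \to W$ between finite-dimensional vector spaces, with $P$ $p$-linear and $L$ linear. Its {\em group} is the subgroup scheme
\[
G(P, L) := \ker(P - L) \subset V.
\]
The pencil is {\em reduced} if $P$ is injective on $k$-points, and {\em complete} if $P$ is bijective on $k$-points.
\end{definition}

In a complete pencil, $P$ carries a $k$-basis of $V$ to a $k^p$-basis of $W$, so
\begin{equation}
\label{dimeqn}
\dim V = p^r \dim W.
\end{equation}

\begin{example}
\label{basic}
Define $P_0, L_0\colon k^I \to k$ by $P_0(x) := \sum_f \lambda^f x_f^p$ and $L_0(x) := x_0$. The pencils $(P_0, L_0)$ and $(P_0, 0)$ are complete, and
\[
G(P_0, L_0) = \mathscr{V}, \qquad G(P_0, 0) \simeq \R_{k^{1/p}/k}(\alpha_p).
\]
For the second formula, note that if $R$ is a $k$-algebra, then an element of $k^{1/p} \otimes_k R$ is uniquely of the form $\sum_f (\lambda^f)^{1/p} \otimes x_f$, and its $p$th power is $\sum_f \lambda^f x_f^p$.
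\end{example}

\begin{lemma}
\label{pencillemma}
Let $P, L\colon V \to W$ be a pencil.
\begin{itemize}
\item[(i)] If it is reduced, then $G(P, L)$ is semiwound.
\item[(ii)] If it is complete, then $P - L$ is a surjection of $k$-groups, and therefore $\dim G(P, L) = (p^r - 1)\dim W$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A nonzero homomorphism $\Ga \to V$ has the form $u(T) = \sum_{i=0}^n v_iT^{p^i}$ with $v_n \neq 0$. The coefficient of $T^{p^{n+1}}$ in $(P - L) \circ u$ is $P(v_n) \neq 0$, so $u$ does not land in $G(P, L)$.

(ii) Choose $v_1, \dots, v_m \in V$ such that the $P(v_i)$ form a basis of $W$. In this basis, the homomorphism $\Ga^m \to W$, $x \mapsto (P - L)(\sum x_iv_i)$, has $i$th component $x_i^p - (\text{a linear form})$. The coordinate ring of its kernel is thus spanned by the monomials with all exponents less than $p$. So the kernel is finite, and the homomorphism is surjective for dimension reasons. The last assertion follows from (\ref{dimeqn}).
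\end{proof}

The following converse to (i) is the basis for everything else.

\begin{proposition}
\label{reduced}
Every semiwound subgroup $U$ of a vector group fits into an exact sequence
\begin{equation}
\label{presentation}
0 \longrightarrow U \longrightarrow V \xrightarrow{\,P - L\,} W \longrightarrow 0
\end{equation}
in which $(P, L)$ is a reduced pencil.
\end{proposition}

\begin{proof}
We first find a sequence (\ref{presentation}) without requiring the pencil to be reduced. By (F2), $U$ is defined in some $\Ga^n$ by $m = n - \dim U$ equations $\sum_{i=1}^n \sum_{j=0}^d a_{hij}X_i^{p^j} = 0$, where $1 \leq h \leq m$. In terms of the variables $X_{ij} := X_i^{p^j}$, it is defined by
\[
X_{ij}^p = X_{i,j+1} \quad (1 \leq i \leq n,\ 0 \leq j < d), \qquad\quad 0 = \sum_{i,j} a_{hij}X_{ij} \quad (1 \leq h \leq m).
\]
The left sides form a $p$-linear map $P$ and the right sides a linear map $L$. There are $n(d+1)$ variables and $nd + m$ equations. The difference is $\dim U$, so $P - L$ is surjective.

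Now choose a sequence (\ref{presentation}) with $\dim V$ minimal, and suppose that $P(v) = 0$ for some $v \neq 0$. Then $P - L$ agrees with $-L$ on the line $kv \simeq \Ga$. This line is not contained in the semiwound group $U$, so $L(v) \neq 0$, and $P - L$ maps $kv$ isomorphically onto the line $kL(v)$. The maps $P$ and $L$ induce a pencil
\[
\overline{P}, \overline{L}\colon V/kv \longrightarrow W/kL(v).
\]
By the snake lemma, $\overline{P} - \overline{L}$ is surjective with kernel isomorphic to $U$. This contradicts minimality.
\end{proof}

\begin{corollary}
\label{completion}
Every semiwound subgroup $U$ of a vector group fits into an exact sequence
\[
0 \longrightarrow U \longrightarrow G \longrightarrow \Ga^s \longrightarrow 0
\]
in which $s \geq 0$ and $G$ is the group of a complete pencil.
\end{corollary}

\begin{proof}
Take a pencil as in Proposition \ref{reduced}. The values of $P$ on $k$-points form a $k^p$-subspace of $W$. Let $w_1, \dots, w_s$ be a $k^p$-basis of a complement. Then
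\[
(v, y) \mapsto P(v) + \sum_i y_i^pw_i, \qquad (v, y) \mapsto L(v)
\]
is a complete pencil $V \oplus k^s \to W$. Let $G$ be its group. The projection $G \to \Ga^s$ is the pullback of $P - L$ along $y \mapsto -\sum_i y_i^pw_i$, so it is surjective with kernel $U$.
\end{proof}

\section{Permawound groups and complete pencils}
\label{permsection}

In this section we show that permawoundness corresponds to completeness (Theorem \ref{criterion}), and we deduce ubiquity. We state one direction for central subgroups, since that is the form needed for rigidity.

\begin{proposition}
\label{central}
Let $U$ be a permawound $k$-group, and let $Z \subset U$ be a central subgroup that embeds into a vector group. If $Z$ and $U/Z$ are semiwound, then $Z$ is isomorphic to the group of a complete pencil.
\end{proposition}

\begin{proof}
Take $0 \to Z \to G \to \Ga^s \to 0$ as in Corollary \ref{completion}. We show that $s = 0$. If not, let $H \subset G$ be the preimage of a coordinate line. Then $H/Z \simeq \Ga$, and $H$ is semiwound by Lemma \ref{pencillemma}(i). Let $E$ be the quotient of $U \times H$ by the central subgroup $\{(z, z^{-1}) \mid z \in Z\}$. We have exact sequences
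\[
1 \longrightarrow U \longrightarrow E \longrightarrow \Ga \longrightarrow 1, \qquad 1 \longrightarrow H \longrightarrow E \longrightarrow U/Z \longrightarrow 1.
\]
By the first, $E$ contains a copy of $\Ga$. By the second, every homomorphism $\Ga \to E$ is trivial. This is a contradiction.
\end{proof}

For the other direction we must handle extensions of $\Ga$ by all quotients of $G(P, L)$. The point is that each of them is a quotient of an extension by $G(P, L)$ itself.

\begin{proposition}
\label{completeperm}
Let $P, L\colon V \to W$ be a complete pencil. If $G := G(P, L)$ is smooth, then it is permawound.
\end{proposition}

\begin{proof}
Let $G \to E \xrightarrow{\pi} \Ga \to 1$ be exact, and write $\overline{G} := \ker(\pi) = G/N$. The groups $\overline{G}$ and $E$ are smooth and unipotent. Suppose for a contradiction that $E$ is semiwound.

We first check that $E$ is commutative and $p$-torsion. Since $\overline{G}$ is commutative, the conjugation action of $E$ on $\overline{G}$ factors through $\Ga$. By (F4), the orbit map of each point of $\overline{G}(k_s)$ is constant. These points are dense in the smooth group $\overline{G}$, so $\overline{G}$ is central. The commutator map of $E$ therefore factors through a morphism $\Ga^2 \to E$, which is constant by (F4). So $E$ is commutative. Multiplication by $p$ kills $\overline{G}$, so it factors through a homomorphism $\Ga \to E$, and hence vanishes.

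By (F1), $E$ embeds into a vector group, and by (F2), $V/N$ is a vector group. So by (F3), the inclusion $\overline{G} \hookrightarrow V/N$ extends to $E$. We obtain a commutative diagram with exact rows
\[
\begin{tikzcd}
0 \arrow{r} & \overline{G} \arrow{r} \arrow[d, equals] & E \arrow{r}{\pi} \arrow{d} & \Ga \arrow{r} \arrow{d}{h} & 0 \\
0 \arrow{r} & \overline{G} \arrow{r} & V/N \arrow{r}{P - L} & W \arrow{r} & 0
\end{tikzcd}
\]
which identifies $E$ with $(V/N) \times_W \Ga$. It now suffices to find homomorphisms $u\colon \Ga \to V$ and $g\colon \Ga \to \Ga$ with
\begin{equation}
\label{lifteqn}
(P - L) \circ u = h \circ g, \qquad g \neq 0,
\end{equation}
for then $(u \bmod N, g)$ is a nonzero homomorphism $\Ga \to E$.

Make each group $\Hom(\Ga, -)$ into a $k$-vector space by the rule $(a \cdot u)(T) := u(aT)$, and let $Q$ be the cokernel of the linear map $\Hom(\Ga, V) \to \Hom(\Ga, W)$ induced by $P - L$. In $Q$ we have
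\[
P(v)\,T^{p^{n+1}} = L(v)\,T^{p^n} \qquad (v \in V,\ n \geq 0).
\]
Every element of $W$ is of the form $P(v)$, so every class in $Q$ is represented by $wT$ for some $w \in W$. Thus $\dim Q \leq \dim W$. But $\End(\Ga)$ is infinite-dimensional, so the linear map $\End(\Ga) \to Q$, $g \mapsto h \circ g$, has nonzero kernel. This gives (\ref{lifteqn}).
\end{proof}

\begin{theorem}
\label{criterion}
A smooth commutative $p$-torsion semiwound unipotent $k$-group $U$ is permawound if and only if it is isomorphic to the group of a complete pencil. In that case it is connected, and hence wound.
\end{theorem}

\begin{proof}
The equivalence follows from (F1), Proposition \ref{central} with $Z = U$, and Proposition \ref{completeperm}. If $U$ is permawound, then so is the \'etale group $U/U^0$, which is therefore the group of a complete pencil $V \to W$. It has dimension $(p^r - 1)\dim W = 0$, so $W = 0$, $V = 0$, and $U = U^0$.
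\end{proof}

\begin{proof}[Proof of Theorem \ref{ubiquityintro}]
By (F1) and Corollary \ref{completion}, $U$ is a subgroup of the group $G$ of a complete pencil, with $G/U \simeq \Ga^s$. The group $G$ is commutative and $p$-torsion, it is smooth because $U$ and $\Ga^s$ are, and it is semiwound by Lemma \ref{pencillemma}(i). By Theorem \ref{criterion}, it is permawound and wound.
\end{proof}

\section{Rigidity}
\label{rigiditysection}

In this section we assume that $k$ is separably closed, and we prove rigidity by putting complete pencils into triangular form. The assumption on $k$ enters only through the following classical lemma.

\begin{lemma}
\label{eigenvector}
Let $\phi$ be a $p$-linear endomorphism of a nonzero finite-dimensional $k$-vector space $M$. Then $\phi(m) = \epsilon m$ for some nonzero $m \in M$ and some $\epsilon \in \{0, 1\}$.
\end{lemma}

\begin{proof}
Choose $e_0 \neq 0$ and put $e_i := \phi^i(e_0)$. For some $n \geq 1$, the vectors $e_0, \dots, e_{n-1}$ are linearly independent and $e_n = \sum_{i<n} a_ie_i$. If all $a_i$ vanish, take $m = e_{n-1}$ and $\epsilon = 0$. Otherwise, define $x_i \in k[T]$ by $x_{-1} := 0$ and $x_i := x_{i-1}^p + a_iT^p$ for $0 \leq i < n$. Then $x_{n-1}$ is a nonconstant polynomial in $T^p$. So $x_{n-1} - T$ is separable of degree greater than $1$, and it has a root $t \in k^{\times}$. The vector $m := \sum_{i<n} x_i(t)e_i$ has last coefficient $t \neq 0$, and
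\[
\phi(m) = \sum_{i<n} x_i(t)^pe_{i+1} = \sum_{i<n} \big(x_{i-1}(t)^p + a_it^p\big)e_i = m. \qedhere
\]
\end{proof}

\begin{proposition}
\label{triangular}
Let $P, L\colon V \to W$ be a complete pencil with $W \neq 0$. Then there is an exact sequence
\[
0 \longrightarrow G' \longrightarrow G(P, L) \longrightarrow G'' \longrightarrow 0,
\]
where $G'$ is the group of a complete pencil $V' \to W'$ with $\dim W' = \dim W - 1$, and $G''$ is $\mathscr{V}$ or $\R_{k^{1/p}/k}(\alpha_p)$.
\end{proposition}

\begin{proof}
Let $P_0$ and $L_0$ be as in Example \ref{basic}. For a linear form $\ell \in W^*$, define a map on $k$-points
\[
A_{\ell} := P_0^{-1} \circ \ell \circ P \colon V \longrightarrow k^I.
\]
It is linear, because $P_0$ and $\ell \circ P$ are both $p$-linear. If $\ell \neq 0$, then it is a composite of surjections, and hence surjective. The map
\[
\tau\colon W^* \longrightarrow V^*, \qquad \tau(\ell) := L_0 \circ A_{\ell},
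\]
is additive and satisfies $\tau(a^p\ell) = a\tau(\ell)$. It is injective, because $L_0 \neq 0$ and $A_{\ell}$ is surjective for $\ell \neq 0$. By (\ref{dimeqn}), $\dim_{k^p} W^* = \dim_k V^*$, so $\tau$ is bijective, and its inverse is $p$-linear.

Apply Lemma \ref{eigenvector} to the $p$-linear endomorphism $\ell \mapsto \tau^{-1}(\ell \circ L)$ of $W^*$. We obtain $\ell \neq 0$ and $\epsilon \in \{0, 1\}$ such that $\ell \circ L = \epsilon\tau(\ell)$. Writing $A := A_{\ell}$, we have
\begin{equation}
\label{intertwine}
\ell \circ P = P_0 \circ A, \qquad \ell \circ L = \epsilon L_0 \circ A.
\end{equation}
Let $V' := \ker(A)$ and $W' := \ker(\ell)$. By (\ref{intertwine}), $V' = P^{-1}(W')$ on $k$-points and $L(V') \subset W'$. So $P$ and $L$ restrict to a complete pencil $V' \to W'$, and we have a commutative diagram of vector groups with exact rows
\[
\begin{tikzcd}
0 \arrow{r} & V' \arrow{r} \arrow{d}{P - L} & V \arrow{r}{A} \arrow{d}{P - L} & \Ga^I \arrow{r} \arrow{d}{P_0 - \epsilon L_0} & 0 \\
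0 \arrow{r} & W' \arrow{r} & W \arrow{r}{\ell} & \Ga \arrow{r} & 0.
\end{tikzcd}
\]
The left vertical map is surjective by Lemma \ref{pencillemma}(ii), so the three kernels form a short exact sequence. By Example \ref{basic}, the last kernel is $\mathscr{V}$ if $\epsilon = 1$ and $\R_{k^{1/p}/k}(\alpha_p)$ if $\epsilon = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidityintro}]
We use induction on $\dim U$, and we may assume that $U \neq 1$. Choose $Z \subset U$ as in (F5). By (F1) and Proposition \ref{central}, $Z$ is the group of a complete pencil. Repeated use of Proposition \ref{triangular} gives a chain of the required kind in $Z$. The quotient $U/Z$ is wound, permawound, and of smaller dimension, so it also has such a chain. The preimage of this second chain in $U$ continues the first.
\end{proof}

\section{Two consequences}
\label{conseqsection}

The main theorems are now proved, and we close with two further uses of pencils. The first recovers the result from which rigidity was originally deduced.

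\begin{corollary}[{\cite[Th.\,9.3]{ros}}]
If $k$ is separably closed, then every smooth unipotent $k$-group $U$ that is not split admits a nonzero homomorphism to $\mathscr{V}$.
\end{corollary}

\begin{proof}
If $U$ is disconnected, then it has $\Z/p\Z$ as a quotient. If it is connected, then its quotient by its maximal split subgroup is nontrivial and wound \cite[Th.\,B.3.4]{cgp}, and repeated use of (F5) gives a nontrivial wound commutative $p$-torsion quotient. So we may assume that $U \neq 0$ is semiwound, commutative, and $p$-torsion. Take $U \subset G$ as in Corollary \ref{completion}. The group $G$ is smooth and nonzero, while $\R_{k^{1/p}/k}(\alpha_p)$ is not smooth, so Proposition \ref{triangular} gives a surjection $G \to \mathscr{V}$. Since $\mathscr{V}$ is nonzero and semiwound, this map cannot factor through the vector group $G/U$.
\end{proof}

The second is a classification, for which $k$ need not be separably closed. A {\em Cartier module} over $k$ is a finite-dimensional vector space $W$ with an additive map $C\colon W \to W$ such that $C(a^pw) = aC(w)$. Morphisms are linear maps that commute with $C$.

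\begin{theorem}
The category of wound commutative $p$-torsion permawound $k$-groups is equivalent to the category of Cartier modules $(W, C)$ over $k$ with $C$ surjective.
\end{theorem}

\begin{proof}
Define a morphism from a pencil $P, L\colon V \to W$ to a pencil $P', L'\colon V' \to W'$ to be a pair of linear maps $A\colon V \to V'$ and $B\colon W \to W'$ with $P'A = BP$ and $L'A = BL$. The rule $(P, L) \mapsto (W, LP^{-1})$ is an equivalence from complete pencils to Cartier modules. Indeed, given $(W, C)$, take $V$ to be $W$ with $a \in k$ acting as $a^p$, and take $P = \mathrm{id}$ and $L = C$. The group $G(P, L)$ has Lie algebra $\ker(L)$ and dimension $\dim V - \dim W$, so it is smooth exactly when $L$, or equivalently $C$, is surjective. By Lemma \ref{pencillemma}(i) and Theorem \ref{criterion}, it remains to show that, for complete pencils, each homomorphism $\psi\colon G(P, L) \to G(P', L')$ is induced by a unique morphism of pencils.

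By (F3), $\psi$ extends to a homomorphism of vector groups $A\colon V \to V'$. This induces a homomorphism $B\colon W \to W'$ with
\begin{equation}
\label{ABeqn}
(P' - L')A = B(P - L).
\end{equation}
Write $A = \sum_{i=0}^n A_i$ and $B = \sum_{i=0}^n B_i$ with $A_i$ and $B_i$ homogeneous of degree $p^i$, and choose the extension so that $n$ is minimal. The terms of degree $p^{n+1}$ in (\ref{ABeqn}) give $P'A_n = B_nP$. If $n > 0$, then $H := (P')^{-1}B_n$ is a $p^{n-1}$-linear map $W \to V'$ with $HP = A_n$ and $P'H = B_n$. Replacing $(A, B)$ by $(A - H(P - L),\, B - (P' - L')H)$ then lowers $n$. So $n = 0$, and comparing degrees in (\ref{ABeqn}) shows that $(A, B)$ is a morphism of pencils.

For uniqueness, suppose that a morphism $(A, B)$ induces $0$. Then $A = H(P - L)$ for some homomorphism $H\colon W \to V'$. If $H \neq 0$ has top term $H_m$, then $A$ has the nonzero term $H_mP$ of degree $p^{m+1}$, although $A$ is linear. So $A = 0$, and $BP = P'A = 0$ gives $B = 0$.
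\end{proof}

\end{document}
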